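\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{anysize,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\k{\mathbf{k}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\K{\mathcal{K}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mod}

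\begin{document}

\title{Thick subcategories in derived categories of Brauer tree algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all thick subcategories of the bounded derived category of a Brauer tree algebra with $n$ edges. They correspond to certain open subsets, called paintings, of a sphere with $n+1$ punctures and one distinguished point. The proof attaches to each thick subcategory a Ptolemy diagram in the hyperbolic plane. As applications, we classify the thick subcategories, with no tensor condition, for every block of a finite group with cyclic defect groups, and for the category generated by an $A_n$-chain of spherical objects of positive even dimension. We also show that all maximal chains of thick subcategories have the same length.
\end{abstract}

\maketitle

\section{Introduction}

The thick subcategories of a triangulated category record which objects can be built from which others by shifts, cones and direct summands. They can sometimes be classified even when the objects cannot.

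For the group algebra $\k H$ of a finite group, the thick subcategories of $D^b(\md\k H)$ which are tensor ideals are governed by group cohomology. Most thick subcategories are not tensor ideals, and cohomological support does not separate them. The first case to consider is that of a block with cyclic defect groups, or more generally of a Brauer tree algebra. Such an algebra has finitely many indecomposable modules, but its derived category is wild unless the radical has square zero \cite{Ba}.

Thick subcategories are understood in several neighbouring situations:
\begin{enumerate}
\item Benson, Carlson and Rickard \cite{BCR}, Benson, Iyengar and Krause \cite{BIK}, and Carlson and Iyengar \cite{CI} determined the thick tensor ideals in the stable and derived categories of a finite group. For a $p$-group these are all the thick subcategories.
\item K\"ohler \cite{Ko} treated finite algebraic triangulated categories, such as the stable categories of Brauer tree algebras. In the derived category this accounts only for the thick subcategories containing every perfect complex.
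\item Takahashi \cite{Ta} and Stevenson \cite{St} treated singularity categories of commutative hypersurfaces.
\item Ingalls and Thomas \cite{InT} (for Dynkin quivers) and Gratz and Zvonareva \cite{GZ} (for discrete cluster categories) obtained descriptions by noncrossing partitions.
\item Page \cite{Pa} described, by collections of arcs, the thick subcategories generated by string objects over a gentle algebra.
\end{enumerate}
See also \cite{GS,Ki} for recent work on thick subcategories over finite dimensional algebras. As far as we know, the thick subcategories of the derived category, or just of the perfect complexes, had not been classified for any block with more than one simple module. This includes $\k S_3$ in characteristic $3$.

In this paper we solve the problem for every Brauer tree algebra $B$. Draw the tree in the plane, delete its vertices, and give the resulting punctured sphere $\Sigma$ a hyperbolic metric. A \emph{painting} is obtained by cutting $\Sigma$ along disjoint simple closed geodesics and keeping some of the open pieces. If the piece around $\infty$ is kept, one may also add the point $\infty$. Our main result (Theorem~\ref{thm:main}) is that \emph{the lattice of thick subcategories of $D^b(\md B)$ is isomorphic to the set of paintings ordered by inclusion}. The theorem also holds for gradings of $B$ with socle in even degree, and so applies to the categories of Seidel and Thomas \cite{ST}.

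Our method comes from the classification of cotorsion pairs in type $A_\infty^\infty$ by Chang, Zhou and Zhu \cite{CZZ}, which builds on \cite{Ng,HJR}. There, closure under extensions becomes the Ptolemy condition on an infinite set of arcs. A condition on the arcs running off to infinity then shows that this set is recovered from the arcs which do not cross it. We carry this out on the universal cover of $\Sigma$. The word ``painting'' is borrowed from Zhang, Zhou and Zhu \cite{ZZZ}, who used a similar notion for cotorsion pairs.

There are two obstacles. First, complexes over $B$ are not curves. We show that the lattice does not change on passing to the order of which $B$ is a hypersurface section (Proposition~\ref{prop:red}). Over this order the objects are curves, by Haiden, Katzarkov and Kontsevich \cite{HKK}. The orders in question go back to Roggenkamp \cite{Ro} and are studied in \cite{Gn,Ei}; our comparison uses the operator of Eisenbud \cite{Eis}, as is usual in commutative algebra. Second, perfect complexes become closed curves with local systems, and these do not lift to the universal cover. We remove the local systems by resolving a self-crossing and writing a generic monodromy as a product of two unipotent ones (Lemma~\ref{lem:unwind}).

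Section~2 contains background and the geometric model. Section~3 introduces paintings and proves the facts on geodesics that we need. The main theorem is proved in Section~4, and Section~5 gives applications.

\subsection*{Conventions}
The field $\k$ is algebraically closed, of any characteristic. Subcategories are full and closed under isomorphisms. A graded algebra or category $\Lambda$ is regarded as a dg one with zero differential. We write $D(\Lambda)$ for the derived category of right dg modules and $\per\Lambda$ for its compact objects. The thick and localizing subcategories generated by $\X$ are $\thick\X$ and $\Loc\X$. We put $\Hom^*(E,E')=\bigoplus_j\Hom(E,E'[j])$. Basic facts on Fuchsian groups and curves on surfaces are used as in \cite{Be,FM}.

\section{Preliminaries}

\subsection{Thick subcategories}

We need two standard facts.

\begin{lemma}\label{lem:nil}
Let $\eta\colon\mathrm{id}\to[d]$ be a natural transformation on a triangulated category, commuting with the shift up to sign. The objects on which some power of $\eta$ vanishes form a thick subcategory. For each such object $E$ we have $\thick E=\thick\cone(\eta_E)$.
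\end{lemma}

\begin{proof}
If $\eta^r$ and $\eta^s$ vanish on the outer terms of a triangle, then $\eta^{r+s}$ vanishes on the middle term. By the octahedral axiom, $\cone(\eta^r_E)$ is an iterated extension of shifts of $\cone(\eta_E)$. It has $E[1]$ as a summand when $\eta_E^r=0$.
\end{proof}

\begin{lemma}[Lemma 2.2 in \cite{Ne}]\label{lem:neeman}
If $\Y$ is a thick subcategory of $\per\Lambda$, then $\Loc\Y\cap\per\Lambda=\Y$.
\end{lemma}

\subsection{Brauer tree algebras and their orders}

A \emph{Brauer tree} is a tree $G$ in the plane with $n\geq1$ edges and with multiplicities $m_v\geq1$ at its vertices, at most one of which exceeds $1$. Its quiver has a vertex for each edge of $G$. It has an arrow for each corner of $G$, going from an edge to the next edge around a common vertex; a leaf gives a loop. Let $R$ be the path algebra modulo all products of two arrows that belong to different vertices of $G$.

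For an edge $e$ at $v$, let $c_{e,v}$ be the cycle which starts at $e$ and goes once around $v$. Choose signs $\epsilon_v$ which are opposite at adjacent vertices, and put
\[z=\sum_v\epsilon_v\sum_{e\ni v}c_{e,v}^{\,m_v}.\]
This is a central element of $R$. It is a non-zero-divisor, as one sees on the basis of paths. The \emph{Brauer tree algebra} of $G$ is $B=R/zR$.

We fix integer degrees $|\alpha|$ for the arrows such that \emph{$z$ is homogeneous of even degree $N$}. Then $c_{e,v}$ has degree $N/m_v$. Let $S_e$ be the simple module at the edge $e$, and let
\[\D_B\subseteq D(B),\qquad \D_R\subseteq D(R)\]
be the thick subcategories generated by the $S_e$. For the trivial grading, $N=0$ and $\D_B=D^b(\md B)$.

The algebra $R$ has quadratic monomial relations, so it is Koszul. Hence the derived endomorphism algebra of $\bigoplus_eS_e$ is formal, and its cohomology $A$ is the quadratic dual of $R$. We identify
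\[\D_R=\per A,\]
the $S_e$ becoming the indecomposable summands of $A$. The graph dual to $G$ in the sphere is a rose, with vertex $\infty$ and one petal across each edge. Its corners correspond to those of $G$. The algebra $A$ has an arrow of degree $1-|\alpha|$ for each corner $\alpha$, and its nonzero paths are those which keep turning around $\infty$.

\subsection{Geometric description of \texorpdfstring{$\D_R$}{D(R)}}

Let $\Sigma$ be the plane minus the vertices of $G$, and put $\Sigma^+=\Sigma\cup\{\infty\}$. Fix a complete hyperbolic metric of finite area on $\Sigma$, so that $\Sigma=\HH/\Gamma$ with $\Gamma$ free. A \emph{curve} is either a primitive closed geodesic or an \emph{arc}, that is, a geodesic with both ends at $\infty$. We regard an arc as a subset of $\Sigma^+$ containing $\infty$. Curves may have self-intersections, and two curves \emph{cross} if they have lifts which cross in $\HH$. We take the petals to be arcs.

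Identify $\partial\HH$ with $\RR/\ZZ$. A real number is a \emph{marked point} if it represents a parabolic fixed point lying over $\infty$. The marked points are dense. Let $P\subset\RR$ consist of the marked points and the fixed points of hyperbolic elements of $\Gamma$. No point is of both kinds. A \emph{chord} is a pair $(p,q)\in P^2$ with $p<q<p+1$. It determines a geodesic in $\HH$, and it is called \emph{marked} if $p$ and $q$ are marked.

The chords are the indecomposable objects of a triangulated category $\Q$; compare \cite{IgT}. To construct it, fix $o\in P$ and take the bounded homotopy category of the additive closure of the $\k$-linearized poset $P\cap(o,o+1)$. Put $(o,q)=q$ and $(p,q)=\cone(p\to q)$ for $o<p<q<o+1$, and extend the labelling by
\[(p,q)[1]=(q,p+1).\]
The category $\Q$ is a union of bounded derived categories of quivers of type $A$, from which it inherits the following properties.
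\begin{itemize}
\item[(Q1)] $\Hom((p,q),(p',q'))$ is $\k$ if $p\leq p'<q\leq q'<p+1$, and is zero otherwise. A composite of nonzero morphisms between chords is nonzero unless it lies in a zero space.
\item[(Q2)] For $p<q<r<p+1$ there is a triangle $(p,q)\to(p,r)\to(q,r)\to(p,q)[1]$.
\item[(Q3)] For $p<p'<q<q'<p+1$ there is a \emph{Ptolemy triangle}
\[(p,q)\to(p,q')\oplus(p',q)\to(p',q')\to(p,q)[1].\]
\end{itemize}
All components of the maps in (Q2) and (Q3) are nonzero. For chords without a common endpoint on the circle, $\Hom^*$ is one-dimensional if they cross and zero otherwise. For chords with exactly one common endpoint, it is one-dimensional in one direction and zero in the other.

The quiver of $A$ is a deformation retract of $\Sigma$. Let $\widehat A$ be the universal cover of $A$, a graded category on which $\Gamma$ acts freely. The push-down $F\colon D(\widehat A)\to D(A)$ is exact, preserves coproducts and satisfies $Fg=F$ for $g\in\Gamma$. For $C\in\per\widehat A$ and any $C'$ we have
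\begin{equation}\label{eq:cover}
\RHom(FC,FC')=\bigoplus_{g\in\Gamma}\RHom(gC,C').
\end{equation}

The objects of $\widehat A$ are the lifts of the petals, which form a noncrossing spanning tree on the marked points of the circle. Orient the circle and represent these lifts by chords so that the arrows of $\widehat A$ match the morphisms of $\Q$ in direction and degree. This is possible because the quiver of $\widehat A$ is a tree. By (Q1), these chords have graded endomorphism category $\widehat A$. There are no higher products, for degree reasons, since two objects are joined by at most one path. The restricted Yoneda functor is therefore an exact functor
\[X\colon\Q\to D(\widehat A).\]
By (Q2), every marked chord $c$ is built from lifts of petals. So $Xc$ is perfect and $\Hom(Xc,Xc')=\Hom(c,c')$ for all $c'\in\Q$. We put $M(p,q)=FX(p,q)$.

\begin{lemma}\label{lem:limit}
Let $(p,q)$ be a chord with neither endpoint marked, and let $(p_i,q_i)$ be chords with $p_i\nearrow p$ and $q_i\nearrow q$. Then $X(p,q)$ is the homotopy colimit of the $X(p_i,q_i)$, for large $i$, along nonzero morphisms of $\Q$. Moreover $\End X(p,q)=\k$.
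\end{lemma}

\begin{proof}
By (Q1) there are compatible nonzero morphisms $(p_i,q_i)\to(p,q)$ for large $i$. For any marked chord $c$, they induce isomorphisms on $\Hom(c,-)$ once $i$ is large enough. This proves the first assertion. For the second, take the $(p_i,q_i)$ to be marked and use the Milnor sequence. Its $\lim^1$ term vanishes by finite dimensionality.
\end{proof}

Let $g\in\Gamma$, and let $\tilde g\colon\RR\to\RR$ lift its action on the circle. There is an integer $d$ such that
\begin{equation}\label{eq:action}
gX(p,q)\cong X(\tilde gp,\tilde gq)[d]
\end{equation}
for all marked chords. Indeed, this holds for the lifts of the petals because both sides preserve the degrees of the arrows, and it extends by (Q2). By Lemma~\ref{lem:limit} it also holds when neither endpoint is marked.

From now on we let $g$ act on $\RR$ by its unique lift with fixed points. The corresponding integer $d$ is the \emph{winding number} $w(g)$. It is invariant under conjugation, and $w(g^r)=rw(g)$. If the composite of the lifts of $g$ and $h$ has a fixed point, then $w(gh)=w(g)+w(h)$. A hyperbolic element $g$, or its closed geodesic, is \emph{gradable} if $w(g)=0$. We write $g^-$ and $g^+$ for its repelling and attracting fixed points, with $g^-<g^+<g^-+1$.

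Let $g$ be gradable. A \emph{transversal} for $g$ is a marked chord $(x,y)$ with $gx<x$ and $y<gy$. Choose one, together with nonzero morphisms
\[u\colon X(x,y)\to X(x,gy),\qquad v\colon gX(x,y)\cong X(gx,gy)\to X(x,gy).\]
For an automorphism $t$ of a vector space $L$, of any dimension, define
\[M(g,t)=\cone\big(Fu\otimes1+Fv\otimes t\colon M(x,y)\otimes L\to M(x,gy)\otimes L\big).\]
The choices affect this object only through a shift and a rescaling of $t$; see Lemma~\ref{lem:band}.

\begin{proposition}[Theorem 4.3 in \cite{HKK}; see also \cite{OPS}]\label{prop:hkk}
Every object of $\D_R$ is uniquely a finite direct sum of indecomposables. Up to shift, these are the $M(x,y)$ with $(x,y)$ marked, and the $M(g,t)$ with $g$ primitive and gradable and $t$ an invertible Jordan block. An indecomposable object determines its underlying curve.
\end{proposition}

To compare with \cite{HKK}, replace $\infty$ by a completely marked boundary circle, and each vertex of $G$ by a boundary circle with one marked interval. The petals extend to a formal arc system, so $\per A$ is a full subcategory of the Fukaya category of this surface. The objects listed above are those which \cite[Section~4.1]{HKK} pushes forward from a disc or an annulus. The other curves give no objects of $\per A$. A curve ending on a marked interval is not orthogonal to the adjacent boundary arc, whereas the petals are. A closed curve around a vertex of $G$ is orthogonal to all petals. A closed curve around $\infty$ has winding number $\pm(2n-\sum_vN/m_v)\neq0$.

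\section{Paintings of \texorpdfstring{$\Sigma^+$}{the sphere}}

This section is purely geometric.

\subsection{Definition of paintings}

A \emph{multicurve} is a possibly empty union of disjoint simple closed geodesics. A \emph{region} is a component of the complement in $\Sigma$ of a multicurve.

\begin{definition}
A \emph{painting} is an open subset $U$ of $\Sigma^+$ such that $U\cap\Sigma$ is a union of components of the complement of some multicurve.
\end{definition}

In particular, the union of two adjacent regions is a different painting from the region obtained by adding their common boundary. A \emph{lift} $\widetilde Y$ of a region $Y$ is a component of its preimage in $\HH$. It is the interior of the convex hull of the limit set of its stabilizer.

We use the familiar construction of the subsurface filled by a set of curves in the following form.

\begin{lemma}\label{lem:fill}
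Let $\K$ be a set of curves containing no simple closed geodesic. There is a painting $U$ containing all of them, with the following properties.
\begin{enumerate}
\item $\infty\in U$ if and only if $\K$ contains an arc.
\item Each lift $\widetilde Y$ of a component of $U\cap\Sigma$ contains lifts of curves in $\K$. Any two of these are joined by a finite chain of such lifts, in which consecutive members cross or share a marked endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\K$ is finite and nonempty, with connected union in $\Sigma^+$. Let $V$ be a regular neighbourhood of the union, with $\infty$ removed. Add the complementary discs and once-punctured discs. The result is an essential subsurface of negative Euler characteristic, and straightening its boundary gives a region $Y(\K)$. By convexity this region contains the geodesics of $\K$. The map $\pi_1(V)\to\pi_1(Y(\K))$ is surjective, so $V$ has connected preimage in each lift of the subsurface. This gives (2).

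In general, split $\K$ into classes under the equivalence relation generated by meeting in $\Sigma^+$. For the finite connected subsets $\K'$ of one class, the regions $Y(\K')$ form a directed family. It has a largest member, because a proper inclusion of regions in $\Sigma$ increases the area by at least $2\pi$. Finite subsets of different classes have disjoint regular neighbourhoods, and an added disc or once-punctured disc contains no curve. So different classes give disjoint regions. Let $U$ be their union, together with $\infty$ if $\K$ contains an arc.
\end{proof}

\subsection{Gradable geodesics}

\begin{lemma}\label{lem:simple}
No simple closed geodesic is gradable.
\end{lemma}

\begin{proof}
Let $c\in\Gamma$ be a primitive parabolic element around a vertex $v$ of $G$, with $cp\geq p$ for all $p\in\RR$. It preserves a lifted face of the rose. This face has vertices $\dots<x_0<x_1<\cdots$, and $cx_i=x_{i+r}$, where $r$ is the valency of $v$. Write the objects of $\widehat A$ on its sides as $e_i=(x_i,x_{i+1})[s_i]$. By (Q2), the arrow $e_{i+1}\to e_i$ has degree $1+s_{i+1}-s_i$. This equals $1-|\alpha|$ for the corresponding corner $\alpha$ at $v$. Hence
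\[w(c)=s_r-s_0=-N/m_v.\]

A simple closed geodesic encloses vertices $v_1,\dots,v_k$ with $k\geq2$. It is represented by $g=c_1\cdots c_k$, where the $c_i$ are standard generators of the above kind for the enclosed punctured disc. The relative Euler number of the holonomy of a hyperbolic surface is, up to sign, its Euler characteristic \cite{Go}. So the composite of the lifts of the $c_i$ has translation number $k-1$, that is, it equals $p\mapsto gp+k-1$. Since $(p+1,q+1)=(p,q)[2]$, we get
\[w(g)=2(k-1)-\sum_{i=1}^kN/m_{v_i}.\]
This is positive if $N\leq0$. It is negative if $N\geq2$, as at most one $m_{v_i}$ exceeds $1$.
\end{proof}

\begin{lemma}\label{lem:enough}
Let $Y$ be a region and $\delta$ a curve meeting $Y$. Then some gradable closed geodesic contained in $Y$ crosses $\delta$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde\delta$ and $\widetilde Y$ which meet. The limit set of the stabilizer of $\widetilde Y$ has infinitely many points on each side of $\tilde\delta$, and the pairs $(g^-,g^+)$ are dense in its square. So the stabilizer contains hyperbolic elements $g,h$ whose axes cross each other and both cross $\tilde\delta$.

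If $g$ or $h$ is gradable we are done. Otherwise, after taking inverses if necessary, $w(g)=j>0$ and $w(h)=-i<0$. Both $g$ and $h$ map into itself the interval between their attracting points which contains neither repelling point. Hence $w$ is additive on positive words in $g$ and $h$, and $g^{ri}h^{2rj}g^{ri}$ has winding number zero. For large $r$ this element is hyperbolic with axis close to that of $g$, so its axis crosses $\tilde\delta$. Its closed geodesic lies in the closure of $Y$, and is not a boundary component by Lemma~\ref{lem:simple}.
\end{proof}

\subsection{A property of crossing axes}

The next lemma will allow us to resolve a crossing of closed curves by a single octahedron.

\begin{lemma}\label{lem:axes}
Let $a,b\in\Gamma$ be hyperbolic with $a^-<b^-<a^+<b^+<a^-+1$. There is a marked point $s$ such that $x=bs$ and $y=as$ satisfy
\[b^+-1<x<a^-<s<b^-<y<a^+\qquad\text{and}\qquad by>ax+1.\]
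\end{lemma}

\begin{proof}
Put $\phi(s)=b(as)-a(bs)$. Then $\phi(s)$ is an integer $j$ exactly when $s$ represents a fixed point of the commutator $(ab)^{-1}ba$. In that case the eigenvalues of this commutator in $\mathrm{SL}_2(\RR)$ have sign $(-1)^j$.

The commutator is nontrivial. It is not parabolic, because parabolic elements are nonzero in $H_1(\Sigma)$. So it is hyperbolic. Its trace is
\[2-4\sinh^2(\ell_a/2)\sinh^2(\ell_b/2)\sin^2\vartheta<2,\]
where $\ell_a,\ell_b$ are the translation lengths and $\vartheta$ is the angle between the axes. Thus its eigenvalues are negative. It follows that $\phi$ is never zero and takes some odd value $j$. Since $ba^-$ lies in $(a^+-1,a^-)$, where $a$ moves points down, we have $\phi(a^-)>0$. Hence $j\geq1$. The function $\phi-j$ changes sign at a fixed point of the hyperbolic commutator, so $\phi>1$ on an open interval. Choose a marked point $s$ with $\phi(s)>1$ and $a^-<s<a^-+1$. Then $by>ax+1$.

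Both $a$ and $b$ map the interval $[b^-,a^-+1]$, of length less than $1$, into itself. Hence $s<b^-$, and so $b^+-1<x<s<y<a^+$. If $y\leq b^-$, then $by\leq b^-<a^+<ax+1$. If $x\geq a^-$, then $by<b^+<a^-+1\leq ax+1$. Both are impossible.
\end{proof}

\section{Geometric realization of thick subcategories}

We first pass from $B$ to $R$. Let $i_*\colon D(B)\to D(R)$ be restriction, and let $i^*=-\otimes^{\mathbf L}_RB$ be its left adjoint.

\begin{proposition}\label{prop:red}
The map $\Y\mapsto\{E\in\D_B\mid i_*E\in\Y\}$ is an isomorphism from the lattice of thick subcategories of $\D_R$ to that of $\D_B$.
\end{proposition}

\begin{proof}
As $z$ is central of even degree, it defines a natural transformation $\mathrm{id}\to[N]$ on $D(R)$. The object $i_*i^*C$ is a shift of $\cone(z_C)$. Since $z$ kills the simple modules, Lemma~\ref{lem:nil} gives
\begin{equation}\label{eq:R}
\thick C=\thick i_*i^*C\qquad(C\in\D_R).
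\end{equation}

Replace $B$ by the quasi-isomorphic Koszul dg algebra $K=R\oplus R\theta$, where $d\theta=z$. The kernel of the multiplication $K\otimes_RK\to K$ is generated by $\theta\otimes1-1\otimes\theta$, and is isomorphic to $K[1-N]$ as a bimodule. We obtain functorial triangles
\[E[1-N]\to i^*i_*E\to E\xrightarrow{\ \chi_E\ }E[2-N].\]
Taking $E=S_e$ shows that $i^*$ maps $\D_R$ to $\D_B$. If $E=i^*C$ for any $C\in D(R)$, then the counit $i^*i_*E\to E$ is a split epimorphism, so $\chi_E=0$.

We claim that $\chi$ is nilpotent on each $S_e$. Root $G$ at a vertex of largest multiplicity, and let $v$ be the endpoint of $e$ farther from the root. Then $m_v=1$. Let $C$ be the uniserial quotient of $eR$ spanned by the paths from $e$ which turn around $v$. The element $z$ acts injectively on $C$, so $i^*C=C/zC$. Up to shift, this module has one composition factor $S_f$ for each edge $f$ at $v$. The edges $f\neq e$ are farther from the root than $e$. The claim follows from Lemma~\ref{lem:nil} by descending induction on the distance from the root.

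Lemma~\ref{lem:nil} now gives
\begin{equation}\label{eq:B}
\thick E=\thick i^*i_*E\qquad(E\in\D_B).
\end{equation}
By \eqref{eq:R} and \eqref{eq:B}, taking preimages under $i_*$ and under $i^*$ are mutually inverse maps between the two lattices.
\end{proof}

Next we relate the object of a closed curve to its axis.

\begin{lemma}\label{lem:band}
Let $g$ be gradable.
\begin{enumerate}
\item The assignment $(L,t)\mapsto M(g,t)$ extends to an exact functor $D(\k[\tau^{\pm1}])\to D(A)$ which preserves coproducts. It sends the free module of rank one to a shift of $M(g^-,g^+)$.
\item Another choice of transversal and of $u,v$ replaces $M(g,t)$ by a shift of $M(g,\kappa t)$, where $\kappa\in\k^\times$ does not depend on $(L,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the fixed points so that $x<g^-<y<g^+<x+1$. Represent $u$ and $v$ by maps of cofibrant dg modules, and form
\[\Omega=\cone\Big(\bigoplus_{r\in\ZZ}g^rX(x,y)\to\bigoplus_{r\in\ZZ}g^rX(x,gy)\Big),\]
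the components being the translates of $u$ and $v$. For $i<j$, let $\Omega_{i,j}$ be the submodule given by the targets with $i\leq r<j$ and the sources with $i<r<j$.

We claim that $\Omega_{i,j}\cong X(g^ix,g^jy)$ and that the inclusions between these submodules are nonzero. This is clear for $j=i+1$. By induction, $\Omega_{i,j+1}$ is the cone of a morphism
\[X(g^jx,g^jy)\to X(g^jx,g^{j+1}y)\oplus X(g^ix,g^jy),\]
whose components are nonzero by (Q1). By (Q3) this cone is $X(g^ix,g^{j+1}y)$, and both maps into it are nonzero. Lowering $i$ is symmetric, and composites of the inclusions are nonzero by (Q1). This proves the claim. Since $g^{-j}x\nearrow g^-$ and $g^jy\nearrow g^+$, Lemma~\ref{lem:limit} gives $\Omega\cong X(g^-,g^+)$.

Reindexing gives an isomorphism between $\Omega$ and $g\Omega$. It induces an automorphism $\tau$ of $F\Omega$, for which $F\Omega$ is free as a graded $\k[\tau^{\pm1}]$-module and $M(g,t)=F\Omega\otimes_{\k[\tau^{\pm1}]}L$. This proves (1). It also shows that $M(g,t)$ is the cone of the endomorphism $\tau\otimes1-1\otimes t$ of $F\Omega\otimes L$. By Lemma~\ref{lem:limit}, an isomorphism between $X(g^-,g^+)$ and $gX(g^-,g^+)$ is unique up to a scalar. This proves (2).
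\end{proof}

\begin{lemma}\label{lem:hom}
Let $E\in\D_R$ be indecomposable with curve $\gamma$, and let $(p,q)$ be a chord lying over a curve $\delta$.
\begin{enumerate}
\item If $\gamma$ crosses $\delta$, then $\Hom^*(E,M(p,q))\neq0$.
\item If $\gamma$ and $\delta$ are disjoint in $\Sigma^+$, then $\Hom^*(E,M(p,q))=0$.
\item $\Hom^*(E,A)$ is finite dimensional if and only if $\gamma$ is a closed geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is an arc, (1) and (2) follow from \eqref{eq:cover} and (Q1). Moreover, a lift of $\gamma$ has nonzero morphisms to infinitely many lifts of petals at one of its endpoints. So $\Hom^*(E,A)$ is infinite dimensional.

Let $E=M(g,t)$. By \eqref{eq:cover}, the complex $\RHom(E,M(p,q))$ is a direct sum indexed by the cosets $\langle g\rangle h$ in $\Gamma$. Suppose that $hp$ and $hq$ are not fixed by $g$. Then $g^rX(x,y)$ and $g^rX(x,gy)$ are orthogonal to $hX(p,q)$ for large $|r|$. Changing the basis of the $r$-th term by a power of $t$ identifies the summand of this coset with
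\[\RHom(\Omega_{-j,j},hX(p,q))\otimes L^*\qquad(j\gg0).\]
Its cohomology has dimension $\dim L$ if $(hp,hq)$ crosses the axis of $g$, and is zero otherwise. Since $\Gamma$ is discrete, a lift of $\delta$ which shares an endpoint with this axis is equal to it. So if $\delta\neq\gamma$, every coset is of the above kind. All three assertions follow, as $\gamma$ meets the petals finitely often.
\end{proof}

The following lemma is the main step. It lets us forget the local systems.

\begin{lemma}\label{lem:unwind}
Let $\Y$ be a thick subcategory of $\D_R$ containing an indecomposable object $M(g,t)$. Then $M(g^-,g^+)\in\Loc\Y$.
\end{lemma}

\begin{proof}
In $D(\k[\tau^{\pm1}])$, a Jordan block generates the same thick subcategory as its simple quotient. So by Lemma~\ref{lem:band} we may assume that $\dim L=1$. By Lemma~\ref{lem:simple} the geodesic of $g$ crosses itself. Hence $g$ has conjugates $a$ and $b$ whose axes cross, and after exchanging them if necessary we may apply Lemma~\ref{lem:axes}. With $s,x,y$ as in that lemma, $(x,s)$ is a transversal for $a$ and $(x,y)$ is a transversal for $b$. Also $b(ax)<x$ and $s<b(as)$. So $ba$ is gradable, with transversal $(x,s)$.

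Let $t_a,t_b$ be automorphisms of any vector space $L$, and consider
\[M(x,s)\otimes L\xrightarrow{\ Fu_1\otimes1+Fv_1\otimes t_a\ }M(x,y)\otimes L\xrightarrow{\ Fu_2\otimes1+Fv_2\otimes t_b\ }M(x,by)\otimes L,\]
the morphisms with cones $M(a,t_a)$ and $M(b,t_b)$. The four terms of the composite come from morphisms to the chord $(x,by)$ with the following sources:
\[u_2u_1\colon(x,s),\qquad u_2v_1\colon(ax,y),\qquad v_2\circ bu_1\colon(bx,x),\qquad v_2\circ bv_1\colon(bax,by).\]
By (Q1), the first and the last are nonzero and the third is zero. The second is zero because $by>ax+1$. Thus the composite has the form $Fu\otimes1+Fv\otimes t_bt_a$, and the octahedral axiom gives a triangle
\begin{equation}\label{eq:surgery}
M(a,t_a)\to M(ba,t_bt_a)\to M(b,t_b)\to M(a,t_a)[1].
\end{equation}
With these choices, Lemma~\ref{lem:band}(2) provides scalars $\mu_a,\mu_b\in\k^\times$ such that $M(a,\mu_a)$ and $M(b,\mu_b)$ lie in $\Y$.

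Take $L=\k[\xi^{\pm1}]$, and put $\lambda=\xi+\xi^{-1}-2$. Then $L$ is free over $\k[\lambda]$ with basis $1,\xi-1$. In this basis, multiplication by $\xi$ is
\[\begin{pmatrix}1&\lambda\\1&1+\lambda\end{pmatrix}=U_bU_a,\qquad
U_b=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad U_a=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}.\]
Set $t_a=\mu_aU_a$ and $t_b=\mu_bU_b$. Since $(t_a-\mu_a)^2=0$, the object $M(a,t_a)$ is an extension of two coproducts of copies of $M(a,\mu_a)$. So it lies in $\Loc\Y$, and likewise for $b$. By \eqref{eq:surgery} we get $M(ba,\mu_a\mu_b\xi)\in\Loc\Y$.

Now apply \eqref{eq:surgery} again, with the same $L$ and with $t_a=\mu_a\xi$ and $t_b=\mu_b$. The second and third terms lie in $\Loc\Y$, hence so does $M(a,\mu_a\xi)$. By Lemma~\ref{lem:band}(1) this is a shift of $M(a^-,a^+)$, and by \eqref{eq:action} it is a shift of $M(g^-,g^+)$.
\end{proof}

For a thick subcategory $\Y$ of $\D_R$ and $p,q\in P/\ZZ$, write $p\sim q$ if $p=q$ or $M(p,q)\in\Loc\Y$. The geodesics with equivalent endpoints form the \emph{Ptolemy diagram} of $\Y$. Part (2) below is the Ptolemy condition of \cite{CZZ}, and part (3) controls the diagram at infinity.

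\begin{proposition}\label{prop:ptolemy}
Let $\Y$ be a thick subcategory of $\D_R$.
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation.
\item If $p\sim q$, $p'\sim q'$ and the two geodesics cross, then all four points are equivalent.
\item In the situation of Lemma~\ref{lem:limit}, if $p_i\sim q_i$ for all $i$, then $p\sim q$.
\item Let $E\in\D_R$ be indecomposable, and let $p,q$ be the endpoints of any lift of its curve. Then $E\in\Y$ if and only if $p\sim q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The category $\Loc\Y$ is closed under cones, summands and homotopy colimits. So (1), (2) and (3) follow from (Q2), (Q3) and Lemma~\ref{lem:limit}, respectively. By Lemma~\ref{lem:neeman}, $E\in\Y$ if and only if $E\in\Loc\Y$. This gives (4) for arcs. For closed geodesics, one direction of (4) is Lemma~\ref{lem:unwind}, and the other follows from Lemma~\ref{lem:band}(1).
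\end{proof}

For $E\in\D_B$, let $\supp E\subseteq\Sigma^+$ be the union of the curves of the indecomposable summands of $i_*E$. We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $B$ be a Brauer tree algebra, either ungraded or graded with $N$ even. For a subcategory $\X$ of $\D_B$ the following are equivalent.
\begin{enumerate}
\item $\X$ is thick.
\item There is a painting $U$ such that $\X$ equals $\X_U:=\{E\in\D_B\mid\supp E\subseteq U\}$.
\end{enumerate}
Moreover, $\X_U\subseteq\X_{U'}$ if and only if $U\subseteq U'$. Hence the paintings form a lattice under inclusion, isomorphic to the lattice of thick subcategories of $\D_B$.
\end{theorem}

\begin{proof}
Let $\Y_U\subseteq\D_R$ consist of the finite sums of indecomposables whose curves lie in $U$. By Proposition~\ref{prop:red} it suffices to prove the corresponding statements for the $\Y_U$.

\emph{Each $\Y_U$ is thick.} Fix a multicurve defining $U$. Let $\mathscr N$ be the set of objects $M(p,q)\in D(A)$ such that $(p,q)$ lies over a closed geodesic disjoint from $U$; this geodesic need not be gradable. Let $E$ be indecomposable with curve $\gamma$. If $\gamma\cap\Sigma\subseteq U$, then $\Hom^*(E,\mathscr N)=0$ by Lemma~\ref{lem:hom}(2).

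Suppose $\gamma\cap\Sigma\not\subseteq U$. By Lemma~\ref{lem:simple}, $\gamma$ is not a component of the multicurve. So it either crosses the multicurve or runs in a region disjoint from $U$. In the second case it crosses a closed geodesic in that region, by Lemma~\ref{lem:enough}. In both cases $\Hom^*(E,\mathscr N)\neq0$ by Lemma~\ref{lem:hom}(1).

Thus, if $\infty\in U$, the subcategory $\Y_U$ is defined by the condition $\Hom^*(E,\mathscr N)=0$. If $\infty\notin U$, it is defined by this condition together with $\dim\Hom^*(E,A)<\infty$, by Lemma~\ref{lem:hom}(3). Both conditions define thick subcategories.

\emph{Each thick subcategory $\Y$ is some $\Y_U$.} Let $\K$ be the set of curves of the indecomposables in $\Y$. By Lemma~\ref{lem:simple} we may apply Lemma~\ref{lem:fill}, which gives a painting $U$ with $\Y\subseteq\Y_U$. Let $E\in\Y_U$ be indecomposable. A lift $\tilde\gamma$ of its curve lies in a lift $\widetilde Y$ of a component of $U\cap\Sigma$. Let $\Gamma_Y$ be the stabilizer of $\widetilde Y$, and let $Z$ be the set of endpoints of the lifts of curves of $\K$ in $\widetilde Y$. This set is nonempty and $\Gamma_Y$-invariant. By Lemma~\ref{lem:fill}(2) and Proposition~\ref{prop:ptolemy}(1),(2), all its points are equivalent. By Proposition~\ref{prop:ptolemy}(4), it remains to show that the endpoints of $\tilde\gamma$ are equivalent.

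Suppose that $\tilde\gamma$ lies over an arc. Then $\infty\in U$, so $\K$ contains an arc, which runs in the same region. The marked points in the closure of $\widetilde Y$ form one $\Gamma_Y$-orbit, so they all belong to $Z$. They include the endpoints of $\tilde\gamma$.

Suppose that $\tilde\gamma$ is the axis of $g\in\Gamma_Y$. The closure of $Z$ contains the limit set of $\Gamma_Y$, which has points strictly on both sides of $\tilde\gamma$. So there are $p,q$ representing points of $Z$ with $g^+-1<p<g^-<q<g^+$. Then $g^{-i}p\sim g^iq$ for all $i\geq 0$, while $g^{-i}p\nearrow g^-$ and $g^iq\nearrow g^+$. Proposition~\ref{prop:ptolemy}(3) gives $g^-\sim g^+$.

\emph{The order.} Clearly $U\subseteq U'$ implies $\Y_U\subseteq\Y_{U'}$. Conversely, suppose $\Y_U\subseteq\Y_{U'}$, and let $Y$ be a component of $U\cap\Sigma$. Every gradable closed geodesic in $Y$ lies in $U'$. By Lemma~\ref{lem:enough}, such geodesics exist, and a multicurve defining $U'$ cannot meet $Y$. Hence $Y\subseteq U'$. If $\infty\in U$, then $U$ contains an arc by convexity, and so $\infty\in U'$.
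\end{proof}

\section{Applications}

\subsection{Perfect complexes and maximal chains}

\begin{proposition}\label{prop:per}
We have $\per B=\X_\Sigma$. Hence the thick subcategories of $\per B$ correspond to the paintings which do not contain $\infty$.
\end{proposition}

\begin{proof}
Write $\per B=\X_U$. For an edge $e$, the object $i_*(eB)$ is the cone of $z\colon eR[-N]\to eR$. So $\Hom^*(i_*(eB),S_f)$ is two-dimensional for $f=e$ and zero otherwise. By Lemma~\ref{lem:hom}, $\supp(eB)$ is a nonempty union of closed geodesics which cross no petal other than the one dual to $e$. In particular $U\neq\emptyset$ and $\infty\notin U$. This settles the case $n=1$, in which $\Sigma$ is the only region.

Let $n\geq2$. The geodesics in $\supp(eB)$ are not simple, and they lie in the twice-punctured disc with geodesic boundary around $e$. Any simple closed geodesic entering this disc crosses them. So a multicurve defining $U$ avoids these open discs for all $e$. It can therefore be isotoped off $G$, into a once-punctured disc, and must be empty. Thus $U=\Sigma$.
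\end{proof}

Maximal chains of thick subcategories are the composition series of Hirano, Kalck and Ouchi \cite{HKO}. In a general triangulated category they may have different lengths.

\begin{corollary}
Every maximal chain of thick subcategories has length $2n$ in $\D_B$, and length $2n-1$ in $\per B$. In particular, every thick subcategory of $\D_B$ is generated by one object.
\end{corollary}

\begin{proof}
Choose a pants decomposition of $\Sigma$ containing the boundary geodesics of a painting $U$. Then $U$ is a union of \emph{cells}, by which we mean open pairs of pants, curves of the decomposition, and the point $\infty$. A region of Euler characteristic $-k$ consists of $2k-1$ cells. So the number $\ell(U)$ of cells does not depend on the decomposition.

If $U\subsetneq U'$, their boundary geodesics do not cross, so one decomposition serves for both. Add the missing cells one at a time: first the pants, then the curves, and last $\infty$. This gives a chain of paintings from $U$ to $U'$ along which $\ell$ increases in steps of $1$. Finally, $\ell(\Sigma)=2n-1$ and $\ell(\Sigma^+)=2n$.
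\end{proof}

\subsection{Classification for blocks with cyclic defect groups}

A block of a finite group with nontrivial cyclic defect groups is Morita equivalent to a Brauer tree algebra whose edges correspond to its simple modules; see \cite[Chapter~V]{Al}. Write $\mathcal L_n$ for the lattice of paintings for a tree with $n$ edges. Up to isomorphism it depends only on $n$.

\begin{corollary}
Let $\Lambda$ be a block of a finite group with nontrivial cyclic defect groups and $n$ simple modules. The lattice of thick subcategories of $D^b(\md\Lambda)$ is isomorphic to $\mathcal L_n$. It has three elements if $n=1$, and is countably infinite if $n\geq2$.
\end{corollary}

If $\k$ has characteristic $p$ and $H$ has cyclic Sylow $p$-subgroups, this determines all thick subcategories of $D^b(\md\k H)$. Their lattice is the product of the lattices of the blocks, where a block of defect zero contributes a lattice with two elements.

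\begin{example}
Let $H=S_3$ and $p=3$, so that $n=2$. The simple closed geodesics on the four-punctured sphere $\Sigma$ are indexed by $\mathbb P^1(\mathbb Q)$. The geodesic of slope $r$ cuts $\Sigma$ into an inner region $I_r$ and an outer region $O_r$. Put $O_r^+=O_r\cup\{\infty\}$. The thick subcategories of $D^b(\md\k S_3)$ are the three tensor ideals, given by $\emptyset$, $\Sigma$ and $\Sigma^+$, together with five more for each $r$, given by
\[I_r,\qquad O_r,\qquad O_r^+,\qquad I_r\cup O_r,\qquad I_r\cup O_r^+.\]
An indecomposable projective module generates a subcategory of the first kind. A simple module generates one of the third kind.
\end{example}

\subsection{Classification for chains of spherical objects}

Let $n\geq2$, and let $N\geq2$ be even. Let $G$ be a line with $n$ edges and all multiplicities $1$. Give the two loops degree $N$ and the other arrows degree $N/2$. Seidel and Thomas \cite[Section~4]{ST} showed that $B$ is then, after suitable shifts, the graded endomorphism algebra of any $A_n$-chain of $N$-spherical objects, and that it is intrinsically formal. Proposition~\ref{prop:per} therefore gives the following.

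\begin{corollary}
Let $\mathcal T$ be an idempotent complete algebraic triangulated category, generated as a thick subcategory by an $A_n$-chain of $N$-spherical objects, where $n\geq2$ and $N\geq2$ is even. The thick subcategories of $\mathcal T$ correspond bijectively, preserving inclusions, to the paintings in $\mathcal L_n$ which do not contain $\infty$.
\end{corollary}

For $N=2$ this applies to the category generated by the sheaves $\mathcal O_C(-1)$, where $C$ runs over the exceptional curves in the minimal resolution of a surface singularity of type $A_n$. These categories are the higher rank versions of the cluster category of type $A_\infty$ \cite{HJ}, which is generated by a single $2$-spherical object.

\begin{remark}
We do not treat odd $N$. In that case $z$ is central only up to a sign automorphism in the graded sense, and the proof of Proposition~\ref{prop:red} does not apply as it stands.
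\end{remark}

\end{document}
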